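# HOW FAST CAN THE ELECTROWEAK VACUUM DECAY?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardly faster than the known instantons suggest, within two broad classes of decay channels. For a Higgs potential of the Standard Model type, with gravitational back-reaction treated exactly, we prove that the decay exponent obeys $B\ge\min\{B_{\rm HM},\,8\pi^2\gamma^2/3\bar\lambda\}$. Here $B_{\rm HM}$ is the Hawking-Moss exponent, $-\bar\lambda$ is essentially the minimum of the running self-coupling, and $\gamma$ is an explicit factor. The bound covers O(4)-symmetric bounces of any amplitude. It also covers saddle points with no symmetry and of any topology, provided the potential energy on them drops by less than a quarter. For thin walls between vacua of non-negative energy, we prove the conjecture of Coleman and De Luccia that their bubble has the least action.

PACS numbers: 14.80.Bn, 11.15.Kc, 04.62.+v, 98.80.Cq

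## 1. Introduction

Ellis's survey [1] lists the probable instability of the electroweak vacuum first among the motives for physics beyond the Standard Model (SM). Its quantitative basis is the estimate $\log_{10}(\Lambda_I/{\rm GeV})=9.4\pm1.1$ of the scale where the Higgs self-coupling turns negative [2]. The consequences are described qualitatively: the vacuum is very long-lived today, but was in danger in the early Universe. Here we take the potential as given and prove a bound on the decay exponent, for both the present and the inflationary vacuum energy.

Existing calculations compare two Euclidean solutions, the Coleman-De Luccia (CdL) bounce [3] and the Hawking-Moss (HM) instanton [4]. They find that the latter takes over above a crossover Hubble rate [5–8]. This determines the rate only if no other solution has a smaller action, and there are two gaps.

The first concerns O(4)-symmetric solutions. Rajantie and Stopyra [7] found additional SM bounces numerically, in narrow windows of initial data, and concluded that others with lower action could not be ruled out.

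The second is the symmetry itself. Without gravity the least-action bounce is spherical [9], and Sato and Takimoto [10] obtained $B\ge24/\max(-4V/h^4)$. With gravity there are a numerical study of O(3)×O(2) bounces [11], a uniqueness argument for walls bounding flat regions [12], and a holographic argument for certain anti-de Sitter decays [13]. The general problem is still described as open [14, 15].

Section 2 states our bound. Section 3 closes the first gap, and Sections 4 and 5 close the second in two regimes. Section 6 gives numbers for the SM.

## 2. The Higgs Potential and its Saddle Points

### 2.1 Assumptions

As usual we keep only the real Higgs field $h$, minimally coupled to gravity, and neglect its electroweak-scale mass:

$$S=\int_M\Big(-\frac{R}{2\kappa}+\frac X2+V(h)\Big),\qquad X=|\nabla h|^2,\quad\kappa=8\pi G .$$

A *saddle* is a regular solution of

$$R_{\mu\nu}=\kappa(\partial_\mu h\,\partial_\nu h+Vg_{\mu\nu}),\qquad\nabla^2h=V' \tag{1}$$

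on a closed connected four-manifold $M$. The trace of (1) gives $S=-\int_MV$.

The potential is even, and $V(0)=V_0=3H^2/\kappa>0$ is the background vacuum energy. The decay exponent is $B=S+24\pi^2/\kappa^2V_0$. We make two assumptions about the effective coupling $\lambda(h)=V'(h)/h^3$.

**(A1)** $\lambda$ is a convex function of $\ln h$. It passes from positive to negative values at $h_{\rm top}$, where $d\lambda/d\ln h=-\beta$. Its infimum $-\lambda_*$ is finite and is reached at $h_*\le\infty$.

**(A2)** The barrier height $\Delta V=V_{\rm top}-V_0$ is at most $\lambda_*h_{\rm top}^4/64$.

The HM instanton is the round sphere with $h=h_{\rm top}$, and

$$B_{\rm HM}=\frac{24\pi^2}{\kappa^2}\Big(\frac1{V_0}-\frac1{V_{\rm top}}\Big).$$

### 2.2 The Bound

Define $\alpha=\sqrt{\kappa/6}$ and $\bar\lambda=\lambda_*(1-e^{-\lambda_*/\beta})^{-3}$.

**Theorem 1.** *Assume (A1) and (A2). For every $H>0$,*

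$$B\ \ge\ \min\Big\{B_{\rm HM},\ \frac{8\pi^2\gamma^2}{3\bar\lambda}\Big\} \tag{2}$$

*in each of the following cases.*

*(i) The saddle is an O(4)-symmetric four-sphere, and $h$ has a stationary point with $|h|\ge h_{\rm top}$ and one with $|h|\le h_{\rm top}$. Here $\gamma=(\alpha h_{\rm top}/\sinh\alpha h_{\rm top})^2$.*

*(ii) The saddle has any topology and need have no symmetry, $h\not\equiv0$, and everywhere $|h|\le h_*$ and $V\ge(1-\eta)V_{\rm top}$, with $0\le\eta<1/4$. Here $\gamma=(1-\eta)\sqrt{1-4\eta}$.*

*In particular, the HM instanton has the least action in either class whenever $H^4\ge\bar\lambda\,\Delta V/\gamma^2$.*

The poles of the sphere are stationary points of $h$. Class (i) therefore contains every CdL bounce and every bounce that oscillates about the top of the barrier, however negative $V$ becomes.

### 2.3 A Quartic Comparison Potential

Set $a=(4\Delta V/\bar\lambda)^{1/4}$ and $u(h)=\max(|h|-h_{\rm top}+a,\,0)$. We first show that

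$$V\ \ge\ V_{\rm top}-\frac{\bar\lambda}4(u^2-a^2)^2=V_0+\frac{\bar\lambda}4(2a^2u^2-u^4). \tag{3}$$

Take $h>0$, use units in which $h_{\rm top}=1$, and put $\tau=\ln h$. Convexity gives $\lambda\ge-\beta\tau$, so $\Delta V\ge\beta/16$. Together with (A2), this implies

$$a\le\tfrac12,\qquad\lambda_*/\beta\ge4,\qquad\beta\le4\bar\lambda a^4\le\bar\lambda a^2 .$$

In particular $\bar\lambda<1.06\,\lambda_*$.

*Beyond the barrier.* For $h\ge1$ put $v=1-e^{-\tau}$. Then

$$G\equiv\frac{u(u^2-a^2)}{h^3}=v\,[a+(1-a)v]\,[2a+(1-2a)v]\ \ge\ \max\{v^3,\ 2a^2v(1+v)\}.$$

There are three ranges:

- For $\tau\le2$, the inequality $v\ge\tau/(1+\tau)$ gives $v(1+v)\ge\tau/2$, so $\bar\lambda G\ge\beta\tau$.
- For $2\le\tau\le\lambda_*/\beta$, the ratio $\bar\lambda v^3/\tau$ decreases, because $3\tau<e^\tau-1$. It equals $\beta$ at the right endpoint, so again $\bar\lambda G\ge\beta\tau$.
- For larger $\tau$, $\bar\lambda v^3\ge\lambda_*$.

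Since $-\lambda\le\min(\beta\tau,\lambda_*)$, we have $-V'\le\bar\lambda u(u^2-a^2)$, which integrates to (3).

*Before the barrier.* For $h\le1-a$, (3) just says that $V\ge V_0$. Otherwise let $d=1-h\le a$. By convexity, $\lambda(x)/\ln(1/x)$ is non-increasing on $(0,1)$. Its mean with weight $x^3\ln(1/x)$ is $16\Delta V$ over $(0,1)$, and so is no larger over $(h,1)$. Using $x\ln(1/x)\le1-x$ and $d\le\frac12$,

$$V_{\rm top}-V\le16\Delta V\,d^2\Big(\frac12-\frac{2d}3+\frac{d^2}4\Big)\le\Delta V\,[4d(1-d)]^2 .$$

Finally, $4d(1-d)=1-(1-2d)^2\le1-u^2/a^2$. This proves (3).

The right side of (3) increases with $a$ at fixed $u$. Hence, with the same $u$ and any $0<b\le a$,

$$V\ge V_b-\frac{\bar\lambda}4(u^2-b^2)^2,\qquad V_b\equiv V_0+\frac{\bar\lambda b^4}4\equiv\frac{3H_b^2}\kappa . \tag{4}$$

In the next two Sections we prove, for classes (i) and (ii) respectively, that

$$\bar\lambda b^2\le2\gamma H_b^2\quad\Longrightarrow\quad S\ge-\frac{24\pi^2}{\kappa^2V_b}. \tag{5}$$

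Theorem 1 follows from (5). If the condition holds at $b=a$, as it does when $H^4\ge\bar\lambda\Delta V/\gamma^2$, then $B\ge B_{\rm HM}$. Otherwise it holds with equality at some $b<a$, and

$$B\ge\frac{8\pi^2}3\,\frac{\bar\lambda b^4/4}{H^2H_b^2}=\frac{8\pi^2\gamma^2}{3\bar\lambda}\,\frac{H_b^2}{H^2}\ge\frac{8\pi^2\gamma^2}{3\bar\lambda}.$$

## 3. Spherical Bounces of Any Amplitude

### 3.1 The Action Density

Write the metric as $dt^2+\rho(t)^2d\Omega_3^2$ with $0\le t\le L$. Put $y=\dot\rho$, $V_t=V-X/2$ and $E=\kappa V_t/3$. The function $V_t$ is Espinosa's tunnelling potential [14]. The field equations give

$$1-y^2=E\rho^2,\qquad\dot y=-\frac\kappa3\rho\,(X+V),\qquad\dot V_t=\frac{3yX}\rho .$$

They imply $\kappa V\rho^3=2\rho(1-y^2)-\rho^2\dot y$, so an integration by parts yields $S=-(4\pi^2/\kappa)\int\rho\,dt$. They also imply

$$\frac{4\pi^2}\kappa\Big[\frac d{dt}\frac{\rho^2}{1+y}-\rho\Big]=j\equiv\frac{2\pi^2\rho^3X}{(1+y)^2}\ge0 . \tag{6}$$

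The quantity $j\,dt$ is the action element of Ref. [14].

Let $t_0$ and $t_1$ be the stationary points with $|h|\ge h_{\rm top}$ and $|h|\le h_{\rm top}$ respectively, and orient $t$ so that $t_0\le t_1$. At a zero of $y$ we have $V\ge V_t>0$ and hence $\dot y<0$, so $y$ changes sign only once. Where $y<0$, $V_t$ is non-increasing. Since $V_t(t_1)=V>0$, it follows that $y>-1$ before $t_1$. Similarly $y<1$ after $t_1$.

We may therefore integrate (6) over $[0,t_1]$, and its mirror image over $[t_1,L]$. The boundary terms add up to $\rho^2/(1+y)+\rho^2/(1-y)=2/E$. The same value arises as a limit if $t_1$ is a pole. Dropping non-negative terms,

$$S\ge-\frac{8\pi^2}{\kappa E(t_1)}+\int_{t_0}^{t_1}j\,dt . \tag{7}$$

A geodesic ball in the space of constant curvature $E$ is labelled by the radius $r$ of its boundary sphere and the outward derivative $z>-1$ of that radius, with $1-z^2=Er^2$. Its area and volume are

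$$\mathcal A=2\pi^2r^3,\qquad\mathcal V=\frac{2\pi^2r^4(2+z)}{3(1+z)^2}.$$

For every such ball,

$$j\ \ge\ \mathcal AX-\mathcal V\dot V_t . \tag{8}$$

Indeed, equality holds at $(r,z)=(\rho,y)$. This is the maximum, because the derivative of the right side with respect to the geodesic radius is $3\mathcal AX(z/r-y/\rho)$, and $z/r$ is decreasing. By continuity, (8) also holds for the empty ball and, when $E>0$, for the whole sphere.

### 3.2 Comparison with a Conformal Scalar

We now choose the ball so that the right side of (8) is bounded below by a total derivative. This is the classical method of a field of extremals. Our extremals are the Fubini instantons [16] of a conformally coupled scalar, written in the Einstein frame.

Let $\theta=\alpha u$, $c=\cosh\theta$ and $s=\sinh\theta$, with a subscript $b$ denoting values at $u=b$. Define $A_1=H_bc/c_b$, $A_2=H_bs/s_b$ and

$$w(\theta)=c^2A_1^2-s^2A_2^2=H_b^2\Big[1-\frac{(s^2-s_b^2)^2}{c_b^2s_b^2}\Big].$$

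Since $2b\le h_{\rm top}$, the condition in (5) gives $\bar\lambda\le2\alpha^2H_b^2/c_b^2s_b^2$. Also $|s^2-s_b^2|\ge\alpha^2|u^2-b^2|$. Thus (4) implies $\kappa V/3\ge w$, and along the bounce

$$w-E\le\alpha^2X,\qquad|\dot\theta|\le\alpha\sqrt X . \tag{9}$$

On the region $\Omega=\{\theta>0,\ E<w(\theta)\}$ of the $(\theta,E)$ plane, define

$$p=\frac{\sqrt{w-E}}{cs},\qquad m_{1,2}=\frac{A_2^2-A_1^2}{2p}\pm\frac p2,\qquad\frac1{r^2}=m_1^2+A_1^2=m_2^2+A_2^2,$$

$$z_i=rm_i,\qquad z=c^2z_1-s^2z_2=z_1+s^2rp>-1 .$$

The identity $c^2m_1^2-s^2m_2^2-(c^2m_1-s^2m_2)^2=-c^2s^2p^2$ gives $1-z^2=Er^2$, so $(r,z)$ labels a ball. Now set

$$\psi=\frac{1-z^3}E-\frac{c_b^2(1-z_1^3)-s_b^2(1-z_2^3)}{H_b^2}.$$

The first term equals $r^2(1+z+z^2)/(1+z)$ and is regular at $E=0$. To differentiate $\psi$, use $d(1-z^3)=\frac32z\,d(Er^2)$ and $d(1-z_i^3)=\frac32z_i\,d(A_i^2r^2)$. The terms in $dr$ cancel, leaving

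$$\frac{4\pi^2}\kappa\,d\psi=-\frac{\mathcal A\sqrt{w-E}}{\alpha^2}\,d\theta-\mathcal V\,dV_t .$$

By (8) and (9), while the bounce is in $\Omega$,

$$\frac{4\pi^2}\kappa\,\dot\psi\le j . \tag{10}$$

Since $r\le1/A_1$, the limits of $\psi$ on the boundary of $\Omega$ are as follows.

- If $E\to w$ with $\theta>\theta_b$, then $r\to0$ and $z,z_i\to1$, so $\psi\to0$.
- If $E\to w$ with $0<\theta<\theta_b$, then $z,z_i\to-1$, so $\psi\to2/E-2/H_b^2$.
- At $(\theta_b,H_b^2)$ the differences between $z,z_1,z_2$ vanish, so $\psi\to0$.
- If $\theta\to0$, then $z_2\to-1$ and $z-z_1\to0$. Either $E\to w(0)=H_b^2/c_b^2$, or $r\to0$ and $z_1\to1$. In both cases $\psi\to2s_b^2/H_b^2=2/w(0)-2/H_b^2$.

Hence $\psi$ extends continuously to the rest of the half-plane $\theta\ge0$ if we set $\psi=0$ for $\theta\ge\theta_b$, and

$$\psi=\max\Big\{0,\ \frac2{\max(E,w(0))}-\frac2{H_b^2}\Big\}\qquad\text{for }\theta<\theta_b .$$

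The extension is locally Lipschitz, since $r\le1/A_1$ and $1+z\ge A_1^2r^2/2$ keep $\mathcal A$ and $\mathcal V$ bounded. At almost every time spent outside $\Omega$, the left side of (10) is $0$ or $-(8\pi^2/3E^2)\dot V_t$. These are the values of the right side of (8) for the empty ball and the whole sphere. So (10) holds almost everywhere on $[t_0,t_1]$.

At both endpoints $X=0$, so both lie outside $\Omega$. At $t_0$ we have $u\ge a\ge b$, and $\psi=0$. At $t_1$ we have $\psi\ge2/E-2/H_b^2$. For $u<b$ this follows from $E\ge w\ge w(0)$. For $b\le u\le a$ it follows because (3) gives $V\ge V_b$.

Inserting (10) in (7), we obtain $S\ge-8\pi^2/\kappa H_b^2$. This is (5) for class (i).

## 4. Saddle Points without Symmetry

### 4.1 A Conformal Bound

The flat-space rearrangement argument [9] does not control the gravitational action. We use instead the curvature density

$$Q=\tfrac16R^2-\tfrac12R_{\mu\nu}R^{\mu\nu}\le\tfrac1{24}R^2$$

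and Gursky's inequality [17],

$$\int_MQ\le16\pi^2 . \tag{11}$$

We need it when the negative part of the scalar curvature obeys $\|R_-\|_{L^2}\le8\sqrt6\,\pi$, so we recall the proof. By the Gauss-Bonnet formula, $\int Q=8\pi^2\chi(M)-\frac14\int|{\rm Weyl}|^2$, which is conformally invariant. By the solution of the Yamabe problem [18], the infimum $Y$ of $\int R/\sqrt{\rm Vol}$ over the conformal class is attained by a metric of constant $R$, and $Y\le8\sqrt6\,\pi$. The Cauchy-Schwarz inequality gives $Y\ge-\|R_-\|_{L^2}$. Evaluating in the minimizing metric, $\int Q\le Y^2/24\le16\pi^2$.

Equality holds in (11) for every O(4)-symmetric four-sphere, since its Weyl tensor vanishes. For a saddle with $V\ge0$, (1) turns (11) into

$$\int_M(2V^2+VX-X^2)\le\frac{48\pi^2}{\kappa^2}. \tag{12}$$

### 4.2 The Higgs Contribution

Take a saddle of class (ii). We may freeze $\lambda$ at $-\lambda_*$ beyond $h_*$, since this affects neither the saddle nor (A1) and (A2). Then $\lambda$ is non-increasing in $|h|$, and $V\le V_{\rm top}$.

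Put $V_-=(1-\eta)V_{\rm top}=3H_-^2/\kappa$. By (1), $R_{\mu\nu}\ge3H_-^2g_{\mu\nu}$. The condition in (5) gives

$$\nu\equiv\frac{\bar\lambda b^2}{2H_-^2}\le\sqrt{1-4\eta}.$$

First we bound the gradient, following Modica [19]. For $P=X/2-V$, Bochner's formula gives

$$\nabla^2P=|\nabla\nabla h|^2-V'^2+R^{\mu\nu}\partial_\mu h\,\partial_\nu h .$$

Suppose $X\ne0$ at a maximum of $P$. Then $\nabla P=0$ makes $V'$ an eigenvalue of the Hessian of $h$, so $\nabla^2P>0$, which is impossible. Thus $P\le-V_-$ everywhere, and

$$V-X\ge2V_--V\ge(1-2\eta)V_b . \tag{13}$$

Next, let $\langle\cdot\rangle$ denote the average over $M$, and put $F[f]=\langle\frac12|\nabla f|^2+V(f)\rangle$. On any closed four-manifold with $R_{\mu\nu}\ge3H_-^2g_{\mu\nu}$, Ilias's Sobolev inequality [20] states that

$$\langle u^4\rangle^{1/2}\le\langle u^2\rangle+\frac{\langle|\nabla u|^2\rangle}{2H_-^2}.$$

Apply it to $u=u(f)$, where $f$ is any function with $\langle u^4\rangle=b^4$. Then

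$$\langle(u^2-b^2)^2\rangle=2b^2\big(b^2-\langle u^2\rangle\big)\le\frac{b^2}{H_-^2}\langle|\nabla f|^2\rangle ,$$

and (4) gives

$$F[f]\ge V_b+\tfrac12(1-\nu)\langle|\nabla f|^2\rangle . \tag{14}$$

We connect the saddle to such a function by rescaling the field at fixed metric, as in Nehari's method [21]. Let $T=\langle X\rangle$. The Higgs equation gives $\langle\lambda(h)h^4\rangle=-T$. Since $\lambda$ is non-increasing,

$$\frac d{d\zeta}F[\zeta h]=\zeta T+\zeta^3\langle\lambda(\zeta h)h^4\rangle$$

is at least $(\zeta-\zeta^3)T$ for $\zeta\le1$, and at most this for $\zeta\ge1$. Therefore $F[h]\ge F[\zeta h]+\frac14(1-\zeta^2)^2T$ for all $\zeta>0$.

Because $h\not\equiv0$, some $\zeta$ gives $\langle u(\zeta h)^4\rangle=b^4$. For this value, (14) yields

$$F[h]-V_b\ge\Big[\frac{(1-\nu)\zeta^2}2+\frac{(1-\zeta^2)^2}4\Big]T\ge\frac{1-\nu^2}4\,T\ge\eta T . \tag{15}$$

This margin compensates for the back-reaction. Using $V(V-V_b)\ge V_b(V-V_b)$, (13) and (15),

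$$\langle2V^2+VX-X^2\rangle-2V_b\langle V\rangle\ \ge\ 2V_b\big(F[h]-V_b-\eta T\big)\ \ge\ 0 .$$

With (12), we find $-S=\int V\le24\pi^2/\kappa^2V_b$. This is (5) for class (ii), and completes the proof of Theorem 1.

## 5. Thin Walls

New physics of the kind advocated in Ref. [1] might leave a second minimum, separated from ours by a thin wall. In the thin-wall model, (11) settles the symmetry question for gravity of any strength.

Let the vacuum energies be $V_i=3H_i^2/\kappa$, with $0\le V_1<V_2$, and let the tension be $\sigma>0$. A *thin-wall saddle* is a closed connected four-manifold made of two regions $M_i$ with $R_{\mu\nu}=3H_i^2g_{\mu\nu}$. They are glued isometrically along their common smooth boundary $\Sigma\ne\emptyset$. Neither $\Sigma$ nor the $M_i$ need be connected.

With the normal $n$ pointing into $M_2$, the extrinsic curvatures obey the Israel condition $K_1-K_2=(\kappa\sigma/2)\mathbf 1$. In terms of the volumes $\mathcal V_i$ and the wall area $\mathcal A$, the action is

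$$S=-V_1\mathcal V_1-V_2\mathcal V_2-\tfrac12\sigma\mathcal A .$$

**Theorem 2.** *Every thin-wall saddle has $S\ge S_{\rm CdL}$, where $S_{\rm CdL}$ is the action of the O(4)-symmetric bubble with the same $V_1$, $V_2$ and $\sigma$.*

### 5.1 The Geometry of the Wall

Write $K_i=k_i\mathbf 1+\hat K$. The traceless part $\hat K$ is the same on both sides. The Gauss equation,

$$R-2R_{nn}=R_\Sigma+|\hat K|^2-6k^2, \tag{16}$$

has left side $6H_i^2$ in $M_i$. Hence $k_1^2+H_1^2=k_2^2+H_2^2\equiv r_0^{-2}$. Together with $k_1-k_2=\kappa\sigma/2$, this fixes $k_1>0$, $k_2$ and $r_0$ to be the same constants as for the CdL bubble.

The Heintze-Karcher inequality [22] applies to a compact region with $R_{\mu\nu}\ge3H_i^2g_{\mu\nu}$ whose boundary has constant mean curvature. It states that the ratio of volume to boundary area is at most that of the ball of curvature $H_i^2$ with the same mean curvature. Thus, with $N=\mathcal A/\mathcal A^{\rm CdL}$,

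$$\delta_i\equiv N\mathcal V_i^{\rm CdL}-\mathcal V_i\ge0,\qquad-S=N|S_{\rm CdL}|-\sum_iV_i\delta_i . \tag{17}$$

### 5.2 Bounding the Area

It remains to bound $N$. Near $\Sigma$ write the metric as $dt^2+g_t$. Following Miao [23], smooth it by convolution in $t$ with a non-negative kernel of width $\epsilon$, using a fixed cutoff to rejoin the original metric. Outside the layer $|t|\le\epsilon$ the curvature converges uniformly.

Inside the layer, the extrinsic curvature is $k_\epsilon(t)\mathbf 1+\hat K+O(\epsilon)$, where $k_\epsilon$ decreases from $k_1$ to $k_2$. Only second $t$-derivatives of the metric are large, so

$$R_{\mu\nu}=-\dot k_\epsilon\,(g_{\mu\nu}+2n_\mu n_\nu)+O(1).$$

Hence $R$ is bounded below in the layer, $\|R_-\|_{L^2}\to0$, and (11) applies. The terms in $\dot k_\epsilon^2$ cancel in $Q$, and (16) gives

$$Q=-\dot k_\epsilon\,(R-2R_{nn})+O(1)=-6\dot k_\epsilon\,(r_0^{-2}-k_\epsilon^2)+O(1).$$

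As $\epsilon\to0$, (11) becomes

$$6H_1^4\mathcal V_1+6H_2^4\mathcal V_2+6\mathcal A\int_{k_2}^{k_1}(r_0^{-2}-k^2)\,dk\ \le\ 16\pi^2 .$$

The CdL bubble gives equality, because its smoothing is an O(4)-symmetric sphere. For a general saddle the left side is therefore $16\pi^2N-6\sum_iH_i^4\delta_i$. Eliminating $N$ from (17),

$$S-S_{\rm CdL}\ \ge\ \sum_iV_i\,\delta_i\Big(1-\frac{\kappa H_i^2|S_{\rm CdL}|}{8\pi^2}\Big). \tag{18}$$

Put $y_i=k_ir_0$, so that $y_1>y_2$ and $|y_2|<1$. Adding the contributions of the two balls and the wall,

$$|S_{\rm CdL}|=\frac{4\pi^2r_0^2}\kappa\Big[\frac1{1+y_1}+\frac1{1-y_2}\Big]<\frac{8\pi^2r_0^2}{\kappa(1-y_2^2)}=\frac{8\pi^2}{\kappa H_2^2}.$$

Both brackets in (18) are thus positive. Since $V_i\ge0$, Theorem 2 follows. It includes the decay of de Sitter space into flat space, one of the two cases worked out in Ref. [3].

## 6. Implications for the Standard Model

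For illustration we use a parabolic model of the SM running,

$$\lambda=\lambda_*\Big[\Big(1-\frac{\ln(h/h_{\rm top})}{16}\Big)^2-1\Big],\qquad\lambda_*=0.015,\quad h_{\rm top}=5\times10^{10}\ {\rm GeV}.$$

These rounded values are representative of Refs. [2, 6]. They give $\beta\simeq0.0019$, $h_*\simeq4\times10^{17}$ GeV and $\bar\lambda\simeq1.001\lambda_*$. Assumption (A1) is evident, and (A2) holds because $\Delta V\simeq1.2\times10^{-4}h_{\rm top}^4$, about half the permitted value.

In class (i), $1-\gamma<10^{-16}$, so

$$B\ge\min\{B_{\rm HM},\,1750\},$$

and the HM instanton has exactly the least action for $H\ge0.037\,h_{\rm top}$. Below the crossover, the numerical bounce for similar SM parameters has $B\simeq1806$ [8]. Any undiscovered bounce of the kind contemplated in Ref. [7] could therefore lower the exponent by a few percent at most, and by nothing at all above this Hubble rate.

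The usual estimate for surviving 60 e-folds of inflation is $B\gtrsim180$ [6]. For the HM instanton this means $H\lesssim0.065\,h_{\rm top}$. Taking $\eta=1/5$ in class (ii) gives $B\ge\min\{B_{\rm HM},220\}$. At this Hubble rate the class contains all saddles with $h\not\equiv0$ and $|h|\lesssim3\times10^{14}$ GeV, whatever their shape or topology.

No saddle in either class can therefore tighten this limit on $H$. The somewhat stronger limits obtained from stochastic evolution over a finite time [24] are a separate matter, since they do not come from a stationary decay rate.

## 7. Summary

The decay exponent of the electroweak vacuum in de Sitter space has so far been found by comparing particular solutions. Theorem 1 bounds it over whole classes of solutions, with back-reaction included, and the bound is attained above an explicit Hubble rate. Theorem 2 proves the Coleman-De Luccia conjecture for thin walls between vacua of non-negative energy.

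These results concern the leading semiclassical exponent for a given potential. They do not address the prefactor or decays seeded by black holes, and we have checked (A1) and (A2) for the model of Section 6, not for the full multi-loop potential.

Nor have we proved the symmetry conjecture in general. The main case left open is a non-spherical saddle with a core of negative energy, which is the one relevant to the present-day vacuum. There the Ricci curvature is no longer positive, and the interior term in (18) can have the wrong sign.
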